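# Faster Exact Ground States of Two-Dimensional Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an algorithm that computes an exact ground state of the two-dimensional Edwards–Anderson spin glass, with $n$ spins and Gaussian couplings, in $O(n^{7/6}\log^4 n)$ expected time. The problem is a weighted matching problem in a non-bipartite graph, for which the bound $O(n^{3/2}\log n)$ has stood since 1990.

Our main tool is a procedure that adds a separator to an optimally matched graph. It contracts and discards parts of the graph so that most augmenting paths are found in very small graphs. It finds a minimum-weight even subgraph of the $d$-dimensional grid, for independent weights of bounded density, in $\tilde O(n^{1+(d-1)/d^2})$ expected time, where $\tilde O$ hides logarithmic factors. If the weights are symmetric about zero, the bound improves to $\tilde O\bigl(n^{1+\frac{d-1}{d(2d-1)}}\bigr)$. The output is always optimal, and only the running time is random.

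## 1 Introduction

We consider a $\sqrt n\times\sqrt n$ grid with free boundary in which every edge $uv$ has a real *coupling* $J_{uv}$. The *energy* of an assignment of spins $\sigma_v\in\{-1,+1\}$ is $-\sum_{uv}J_{uv}\sigma_u\sigma_v$, and a *ground state* is an assignment of least energy. Finding one is the maximum cut problem with weights $-J_{uv}$. In the *Edwards–Anderson model* [9], the couplings are independent standard Gaussians.

For a vertex set $T$, a *$T$-join* is an edge set whose odd-degree vertices are exactly $T$. An *even subgraph* is an $\emptyset$-join. Ground states correspond to minimum-weight even subgraphs of the dual grid. In this paper, we show that the long-standing exponent $3/2$ for computing them can be lowered to $7/6$ in expectation.

**Ground states and planar cuts:** Hadlock [14] reduced planar maximum cut to minimum-cost perfect matching, and Bieche *et al.* [4] applied matching to spin glasses. Shih, Wu and Kuo [22] and Barahona [2] obtained $O(n^{3/2}\log n)$ time with the separator method of Lipton and Tarjan [17] (LT-Algorithm). This method solves the two sides of a separator recursively. It then spends one search of the whole graph on each of the $O(\sqrt n)$ separator vertices. Matching codes are much faster in experiments [23]. To our knowledge, however, no $o(n^{3/2})$ bound has been published for the Gaussian model, even in expectation.

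**Matching in general graphs:** For integer costs of magnitude at most $W$, the algorithm of Duan, Pettie and Su [8] takes $O(m\sqrt n\log(nW))$ time, which again gives the exponent $3/2$ on a grid. Almost-linear time is known for weighted bipartite matching [6]. A recent preprint [21] obtains it for maximum cardinality matching in general graphs. Neither result covers weighted non-bipartite instances.

**Our results:** We work on a real RAM that can draw uniform random numbers. Expectations are over both the input and these numbers.

* A ground state of the Edwards–Anderson model can be computed in $O(n^{7/6}\log^4 n)$ expected time (Corollary 12).
* Suppose the couplings are independent, lie in $[-1,1]$, and have arbitrary densities bounded by $\phi$. This is the smoothed model of Beier and Vöcking [3]. Then a ground state, or a maximum cut of the grid, can be computed in $\tilde O(\phi n^{5/4})$ expected time.
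* Both bounds extend to even subgraphs and $T$-joins in grids of any fixed dimension (Theorem 11). In three dimensions the exponents are $17/15$ for symmetric weights and $11/9$ in general.

These are not worst-case bounds, and they do not cover discrete couplings such as $\pm1$. We leave open whether near-linear expected time is possible.

**Our approach:** Like the LT-Algorithm, we solve both sides of a separator and then match its vertices along cheapest augmenting paths. We say that a path of cost $2t$ is used at *time* $t$.

We process time by divide and conquer. For a time window, one search identifies a *kernel*, a smaller graph in which all augmentations of that window can be made. In a grid with $n$ vertices, a window of length $\delta$ has a kernel of expected size $\tilde O(\delta n)$. All augmentations with times in $[-\tau,\tau]$ therefore cost $\tilde O(\tau n)$ together, however many there are. Every other augmentation costs $\tilde O(n)$.

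It remains to count these other augmentations. For a separator of size $N$ in the plane, they number $\tilde O(N/\tau)$. This count follows the pattern of Hopcroft and Karp [15], in the form of Lahn and Raghvendra [16] where the budget is the size of a separator. Symmetry improves the count to $\tilde O(N/\tau^2)$. With $N=\sqrt n$ and $\tau\approx N^{1/3}$, we obtain the exponent $7/6$.

Several other ingredients have precedents. Recursion on time with contraction and deletion was used by Eppstein [10] for spanning trees. Our edge levels are the transformed weights used by Cygan, Gabow and Sankowski [7] to recover blossoms. The bound on kernel size is an isolation argument [20, 3]; see [5] for a smoothed analysis of successive shortest paths. The use of symmetry is the square-root bound on interface energies from the theory of disordered systems [11, 1].

## 2 Preliminaries

Let $H$ be a graph with edge costs $c$. Parallel edges are allowed. We write $F(M)$ for the set of free vertices of a matching $M$. The cost of an alternating path or cycle $P$ is $c(M\oplus P)-c(M)$.

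A single vertex is a trivial *blossom* and is its own *base*. A nontrivial blossom consists of an odd number of disjoint blossoms joined in a cycle by *cycle edges*. These edges alternate, except that both edges at one of the blossoms are unmatched. That blossom supplies the base.

A *state* $(M,y,z)$ consists of a matching, vertex weights $y$, and a laminar family of nontrivial blossoms $B$ with weights $z_B\ge0$. The family contains the nontrivial sub-blossoms of its members. We require
$$y(u)+y(v)-\sum_{B\ni u,v}z_B\le c(uv)\tag{1}$$
for every edge, with equality for matched edges and cycle edges. Summing (1) over any matching $N$, and over $M$, gives
$$c(N)-c(M)\ge y(F(M))-y(F(N)).\tag{2}$$
So $M$ is a cheapest matching with its set of free vertices. A blossom with base $\beta$ can be *rotated* to any of its vertices $u$, by rematching it along cycle edges so that $u$ becomes the base. This changes the cost of its internal matching by $y(\beta)-y(u)$. These facts are standard [12, 13].

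Put $\hat y(v)=y(v)-\frac12\sum_{B\ni v}z_B$. A change from one state to another has *drift* at most $\Delta$ if every vertex satisfies
$$y'(v)\ge y(v)-\Delta\qquad\text{and}\qquad \hat y'(v)\ge\min\{\hat y(v),\,y(v)-\Delta\}.$$
Bounds on drift add up over successive changes.

**Distances and steps:** The *distance* $\pi(v)$ is the minimum of $c(N)-c(M)$ over matchings $N$ with $|N|=|M|$ and $v\in F(N)\subseteq F(M)\cup\{v\}$. It is $\infty$ if there is no such matching. The *level* of an edge is
$$\lambda(uv)=c(uv)+\pi(u)+\pi(v).$$
In a state, alternating cycles have non-negative cost by (2). Hence $\pi(v)$ is the least cost of an even alternating path from a free vertex to $v$, and it is $0$ if $v$ is free. If every free vertex has weight at least $a$, then (2) gives
$$\pi(v)\ge a-y(v).\tag{3}$$

A *step* replaces $M$ by a cheapest matching $M'$ with $|M'|=|M|+1$ and $F(M')\subset F(M)$. A matching is *extreme* for a vertex set $S$ if its free vertices lie in $S$ and it is cheapest among such matchings of its size.

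**Lemma 1.** *Consider a step from the matching $M$ of a state to $M'$. If $M$ is extreme for $S$, so is $M'$. Moreover, no distance decreases.*

*Proof.* Let $|N|=|M|+1$ and $F(N)\subseteq S$. Then $M\oplus N$ has a component $P$ that is an augmenting path for $M$. By extremality, $c(N\oplus P)\ge c(M)$. So $c(N)\ge c(M\oplus P)\ge c(M')$.

Next, let $N$ attain the new distance $\pi'(v)$. If $v\in F(M)$, then $N$ was a candidate for the step, and $\pi'(v)\ge0=\pi(v)$. Otherwise, $v$ is the only vertex of $F(N)\setminus F(M)$. Its component $P$ in $M\oplus N$ is then an even path from a vertex of $F(M)$, and $N\oplus P$ was a candidate for the step. Thus $c(N)\ge c(N\oplus P)+\pi(v)\ge c(M')+\pi(v)$. ∎

**The search:** Suppose every free vertex has weight at least $a$. Add a root $r$ with $y(r)=a$. For every free vertex $f$, add a vertex $f^\circ$ with $y(f^\circ)=-y(f)$, a matched edge $ff^\circ$ and an unmatched edge $rf^\circ$, both of cost $0$. This is a state whose only free vertex is $r$.

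Run Edmonds' search from $r$. It grows an alternating tree of maximal blossoms along edges that satisfy (1) with equality, forms outer blossoms, and expands inner blossoms of weight $0$. Between these events, outer vertices gain weight at rate $1$ and inner vertices lose weight at rate $1$. Maximal nontrivial outer and inner blossoms gain and lose weight at rate $2$. The search takes $O(m\log m)$ time on a graph with $m$ vertices and edges [13, 12].

We call $y(r)$ the *clock*, and a nontrivial blossom containing $r$ a *root blossom*. Suppose we stop at clock $t$. Let $K$ be the set of vertices of $H$ that lie in a root blossom. We dissolve every root blossom $B$, subtracting $z_B/2$ from the weights of its vertices, and delete the added vertices. Call the result $(M,\tilde y,\tilde z)$.

**Lemma 2.** *The search has the following properties.*

* *(a) The result is a state, the drift is at most $t-a$, and $\tilde y(v)\le\max\{y(v),\,t-\pi(v)\}$ for all $v$.*
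* *(b) No matched edge or remaining blossom meets both $K$ and its complement. Every $v\in K$ has $a\le\tilde y(v)+\pi(v)\le t$. Every free vertex outside $K$ has weight at least $t$.*
* *(c) An edge with $u\in K$ and $v\notin K$ has $t-\pi(u)+\tilde y(v)\le c(uv)$. A matched edge or cycle edge inside $K$, including a cycle edge of a root blossom, has level at most $2t$.*
* *(d) If we stop just before the first root blossom is formed, then we can augment $M$ at cost $2t$ and obtain a state with the same weights.*

*Proof.* An outer vertex stays outer, and its weight is the clock minus its distance. Indeed, its path in the tree has cost $y(r)-y(v)$, which is the least possible by (2). Dissolving returns $y(v)$ to its value when $v$ entered a root blossom. It preserves the left side of (1), except on edges leaving a root blossom, where that side decreases. Such edges are neither matched edges nor cycle edges of a remaining blossom. Also, $\hat y(v)$ changes only while $v$ is in no nontrivial blossom, and then it equals $y(v)$. This gives (a) and the first two claims of (b).

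A cycle through $f^\circ$ passes through $r$, so $f^\circ$ lies in no nontrivial blossom other than root blossoms. If $f\notin K$, then (1) for $ff^\circ$ and $rf^\circ$ gives $\tilde y(f)\ge t$. Part (c) is (1) just before dissolving, when every $u\in K$ has weight $t-\pi(u)$.

In (d), the cycle about to be formed contains two distinct edges $rf^\circ$ and $rg^\circ$, so $y(f)=y(g)=t$. Removing $r,f^\circ,g^\circ$ leaves an alternating path of maximal blossoms from $f$ to $g$ whose edges satisfy (1) with equality. The usual augmentation along this path preserves the state and costs $y(f)+y(g)$. ∎

## 3 Our algorithm

We are given a graph $H$ that has a perfect matching and costs in $[-1,1]$. It has at most $\nu$ vertices, and $m$ vertices and edges in total. We are also given a set $S$ of *terminals*, and a state of $H-S$ with a perfect matching and $y\le5\nu$. We compute a state of $H$ with a perfect matching and $y\le5\nu$.

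In the *preprocessing step*, we draw an independent uniform $\xi_f\in[0,1]$ for every terminal $f$ and add it to the cost of every edge at $f$. The costs, still written $c$, now lie in $[-1,3]$. We leave the terminals free and give them weight $-6\nu$. This is a state of $H$. We then call Advance$(H,-6\nu,2\nu,h_0)$, where $h_0=\lceil\log_2(8\nu^8)\rceil$. At the end we restore the costs and subtract $\xi_f$ from each $y(f)$.

The procedure Advance$(H,a,b,h)$ receives a state in which every free vertex has weight at least $a$. We call $[a,b]$ its *window* and $h$ its *height*. It moves a global variable, the *time*, from $a$ to $b$.

If $h=0$, the time follows the clock. We search until the first root blossom is about to be formed, augment by Lemma 2(d), and start a new search at the current clock. We stop when the clock reaches $b$. If $h\ge1$, we put $\Delta=h(b-a)$ and execute three stages.

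**First stage:** Search from clock $a$ to clock $b$, obtaining $K$ and $(M,\tilde y,\tilde z)$. This search only looks ahead, and the time remains $a$. If $K$ is empty, set the time to $b$ and return.

Otherwise we construct the *kernel*. The *depth* of a remaining nontrivial blossom $B$ is $\frac12\sum_{B'\supseteq B}\tilde z_{B'}$. The *nodes* of the kernel are the maximal blossoms in $K$ among those of depth at least $\Delta$, together with all other vertices of $K$ as trivial blossoms. For a vertex $u$ in a node $x$ with base $\beta$, put
$$y^0(x)=\tilde y(\beta),\qquad o(u)=\tilde y(\beta)-\tilde y(u).$$
The kernel keeps an edge $uv$ between different nodes exactly when $\lambda(uv)\le2b$. Its cost becomes $c(uv)+o(u)+o(v)$. The search has already determined $\pi$ on $K$.

The kernel inherits the matching and the blossoms in $K$ of depth less than $\Delta$. By Lemma 2, these and $y^0$ form a state in which free nodes have weight at least $a$. No node is isolated, since each has two cycle edges leaving it and at most one of them leads to an added vertex.

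**Second stage:** Call Advance on the kernel with height $h-1$, first for the window $[a,(a+b)/2]$ and then for $[(a+b)/2,b]$.

**Third stage:** Return the *lift* of the resulting kernel state $(M'',y'',z'')$, defined as follows. Outside $K$, keep the result of the first stage. Inside $K$, take the matched edges and blossoms of the kernel state, along with the nodes and their sub-blossoms. Rotate each matched node to the endpoint of its matched edge. For a node $x$, let $\varepsilon_x=y''(x)-y^0(x)$, and set $y'(u)=\tilde y(u)+\varepsilon_x$ for all $u\in x$. If $x$ is nontrivial, give it the weight
$$z'_x=2\bigl(\operatorname{depth}(x)+\varepsilon_x\bigr)-\sum_{B\ni x}z''_B.\tag{4}$$
Its proper sub-blossoms keep their weights.

Lifting has three immediate properties. It preserves $c(uv)-y(u)-y(v)$ on kernel edges. It changes the cost of a matching by a constant, since rotating to $u$ costs $o(u)$. Finally, the distances $\pi''$ of a kernel matching and $\pi'$ of its lift satisfy
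$$\pi'(u)\le\pi''(x)+o(u)\qquad(u\in x).\tag{5}$$
To see this, lift a matching that attains $\pi''(x)$ and rotate $x$ to $u$.

Between operations, every call in progress has a *current state*. During its second stage, this is the lift of the current state of its kernel. Let $(M,y,z)$ and $\pi$ refer to the start of a call. In Section 4 we prove that its current state $(M',y',z')$ at time $t$ satisfies the following invariants.

* **(I1)** It is a state, $F(M')\subseteq F(M)$, and every free vertex has weight at least $t$.
* **(I2)** The drift since the start is at most $(h+1)(b-a)$, and $y'(v)\le\max\{y(v),\,b-\pi(v)\}$ for all $v$.
* **(I3)** The matching changes only when a call of height $0$ augments. A change at time $t$ is a step and adds $2t$ to the cost.

**Comparison with the LT-Algorithm:** The LT-Algorithm keeps the weights of the whole graph up to date after every augmentation. We leave everything outside the kernel untouched for an entire window. The two halves of (I2) make this safe. The upper bound on $y'$ keeps the discarded edges feasible, and the bound on drift keeps the weights (4) non-negative.

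**Correctness:** If the final matching were not perfect, it would have an augmenting path. Its cost would be at most $3\nu$, and at least $4\nu$ by (I1) and (2). So the matching is perfect, and by (2) it is optimal. Since $\pi\ge-3\nu$, (I2) gives $y\le5\nu$.

**Efficiency:** Let $M_0,M_1,\dots,M_p$ be the successive matchings of $H$, and let $t_1\le\dots\le t_p$ be the times of the steps. By (I3) and Lemma 1, every $M_j$ is extreme for $S$, and
$$c(M_j)-c(M_{j-1})=2t_j.\tag{6}$$
Consequently, the matching held at time $a$ minimizes
$$\Phi_a(N)=c(N)+a\,|F(N)|$$
over all matchings with $F(N)\subseteq S$. Let $k(\tau)$ be the number of indices $j$ with $|t_j|>\tau$.

We assume that, before preprocessing, every edge is either *fixed*, with cost $0$, or *random*. The random costs are independent and have densities at most $\phi$, where $\phi\ge1$. A *piece* is a connected component of the spanning subgraph of fixed edges. Its *size* is the number of its vertices plus the number of edges incident on them. Let $\Lambda$ be the sum of the squared sizes of all pieces.

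Apart from its recursive calls, a call takes $O(\log\nu)$ time per vertex and edge of its graph. A call of height $0$ takes this time again for each augmentation. By Lemma 5, with probability $1-O(\nu^{-2})$ no such call augments twice. In that case the running time is $O(\log\nu)$ times the sum of $m$ and the numbers of edges in all kernels.

Fix $\tau>0$ and a height $h\ge1$. The windows of this height belong to a fixed subdivision of $[-6\nu,2\nu]$ into intervals of some length $\delta$.

* By Lemma 3, at most $2k(\tau)$ windows disjoint from $[-\tau,\tau]$ have a kernel. Each kernel has at most $m$ edges.
* If $\delta>\tau$, at most four windows meet $[-\tau,\tau]$.
* If $\delta\le\tau$, at most $4\tau/\delta$ windows meet $[-\tau,\tau]$. By Lemma 4, their kernels have $O(h\phi\Lambda\tau)$ edges in expectation.

There are $O(\log\nu)$ heights. Lemma 3 also bounds the running time by $O(\nu m\log^2\nu)$ on every input, so the exceptional event of Lemma 5 is negligible. This gives Theorem 6 below.

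**Lemma 3.** *Suppose a call with window $[a,b]$ and height $h\ge1$ constructs a kernel. Then some $t_j$ lies in $[a,b]$. Moreover, every kernel edge comes from an edge of the input graph whose level, for the matching held at that moment, lies in $[2a-2h(b-a),\,2b]$.*

*Proof.* Consider the current state of the input graph just after the first stage of this call. By (I1), its free vertices have weight at least $a$.

A root blossom was formed in that stage. By Lemma 2(d), the matching of the call can be augmented at cost at most $2b$. Lifting shows that the same holds in the input graph. So the next step has time in $[a,b]$.

A kernel edge $uv$ has level at most $2b$ in the graph of the call. By (5), its level does not increase when we pass from a kernel to the graph it was built from. This gives the upper bound.

The ends of $uv$ lie in different nodes, so every remaining blossom that contains both has depth less than $\Delta=h(b-a)$. By (1), $c(uv)-\tilde y(u)-\tilde y(v)\ge-2\Delta$. Lifting preserves this quantity. Applying (3) to both ends in the input graph gives a level of at least $2a-2\Delta$. ∎

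**Lemma 4.** *For a fixed window of length $\delta$ and height $h\ge1$, the expected number of kernel edges is $O(h\phi\Lambda\delta)$. We count zero edges if no kernel is constructed for this window.*

*Proof.* Let $a$ be the start of the window. Because of the variables $\xi_f$, all minimizers of $\Phi_a$ almost surely have the same free set $F$. The levels depend only on $F$ and the costs.

Fix an edge $uv$, and let $Q$ be the piece containing $u$. Call a variable *local* if it is the cost of a random edge incident on $Q$, or is $\xi_f$ for a terminal $f\in Q$. Let $M$ minimize $\Phi_a$, suppose $\lambda(uv)$ is finite, and let paths $P_u,P_v$ attain $\pi(u),\pi(v)$. Then
$$\lambda(uv)=c(uv)+c(M\oplus P_u)+c(M\oplus P_v)-2c(M).\tag{7}$$
The right side is an integer combination of the variables. We claim that some local variable has a nonzero coefficient.

* If $uv$ is random and unmatched, its cost has coefficient at least $1$. If it is random and matched, both paths end with it, and the coefficient is $-1$.
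* If $uv$ is fixed and $P_u$ contains a random edge, the last such edge is incident on $Q$. It has the same sign on both paths, so its contributions do not cancel.
* Otherwise $P_u$ starts at a terminal $f\in Q$. If $P_v$ starts at $g$, the terms $\xi$ in (7) add up to $\xi_f+\xi_g$.

Now fix a local variable $X$, and condition on all other variables. Divide the matchings into two classes according to whether $X$ has coefficient $0$ or $1$ in their cost. Within a class, comparisons do not depend on $X$. Two different free sets in one class differ at a terminal whose variable is not $X$. So, almost surely, the minimizers of $\Phi_a$ within each class share one free set. This leaves two candidates for $F$.

Given $F$, each of the three matchings in (7) is cheapest in a fixed family of matchings. Its cost is therefore one of two linear functions of $X$, according to its class. Thus the expression (7) is one of $16$ linear functions of $X$ that are determined by the conditioning. A function with nonzero integer slope takes a value in a given interval $I$ with probability at most $\phi|I|$.

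A union bound over local variables gives $\Pr[\lambda(uv)\in I]\le16\phi|I|\operatorname{size}(Q)$. We take the interval of Lemma 3, of length $2(h+1)\delta$, and sum over all edges. ∎

**Lemma 5.** *With probability $1-O(\nu^{-2})$, no window of height $0$ contains the times of two steps.*

*Proof.* Such a window is $[a,a+\delta]$ with $\delta\le\nu^{-7}$. Suppose it contains $t_j$ and $t_{j+1}$. Let step $j$ match the terminal $f$, and let step $j+1$ match $g$. By (6), the values of $\Phi_a$ at $M_{j-1},M_j,M_{j+1}$ are all within $2\nu\delta$ of the minimum.

Fix $f$ and $g$, and condition on all variables except $\xi_f,\xi_g$. Minimize $\Phi_a$ separately over matchings that cover neither terminal, only $f$, and both. The minima have the form $A$, $A'+\xi_f$ and $A''+\xi_f+\xi_g$. In the event above, they are within $2\nu\delta$ of each other. This confines each of $\xi_f,\xi_g$ to an interval of length $4\nu\delta$, which has probability at most $16\nu^2\delta^2$. There are at most $\nu^2$ pairs and $8\nu/\delta$ windows. ∎

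**Theorem 6.** *For every $\tau>0$, the algorithm computes a minimum-cost perfect matching of $H$, with a state satisfying $y\le5\nu$, in expected time*
$$O\bigl(\phi\Lambda\tau\log^3\nu+m\,(1+\mathbb E[k(\tau)])\log^2\nu\bigr).$$
*The algorithm does not need to know $\tau$ or $\phi$.*

## 4 Proof of invariants

We prove (I1)–(I3) by induction on the height. The proof uses no randomness.

**Lemma 7.** *The invariants hold for calls of height $0$.*

*Proof.* Every search stops with $K$ empty. So (I1) follows from Lemma 2(a), (b) and (d). An augmentation at time $t$ costs $2t$. By (I1) and (2), no candidate for a step costs less, which gives (I3).

The durations of the searches add up to at most $b-a$, and so do their drifts. By Lemma 2(a), a search raises $y(v)$ to at most $b$ minus the distance of $v$ at that moment. By Lemma 1, that distance is at least $\pi(v)$. This gives (I2). ∎

Now consider a call of height $h\ge1$. Lemma 2 gives the invariants after the first stage, and also at time $b$ if $K$ is empty. The next lemma handles the remaining stages. We write $\pi^0$ for the initial distances in the kernel.

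**Lemma 8.** *Let $(M'',y'',z'')$ be a state of the kernel whose free nodes were initially free. Suppose its drift from the initial kernel state is at most $\Delta$, and $y''(x)\le\max\{y^0(x),\,b-\pi^0(x)\}$ for all nodes $x$. Then its lift is a state, has drift at most $\Delta$ from $(M,\tilde y,\tilde z)$, and satisfies*
$$y'(u)\le b-\pi(u)\qquad(u\in K).\tag{8}$$

*Proof.* For $u\in x$ we have $y'(u)=y''(x)-o(u)$. By Lemma 2(b), $y^0(x)-o(u)=\tilde y(u)\le b-\pi(u)$. By (5), $b-\pi^0(x)-o(u)\le b-\pi(u)$. Together these prove (8).

For a nontrivial node $x$, equation (4) and the bound on drift give
$$\begin{aligned}
z'_x/2&=\operatorname{depth}(x)+\hat y''(x)-y^0(x)\\
&\ge\operatorname{depth}(x)+\min\{\hat y^0(x)-y^0(x),\,-\Delta\}\\
&=\min\{\tilde z_x/2,\ \operatorname{depth}(x)-\Delta\}\ \ge\ 0.
\end{aligned}$$
The lifted blossoms are laminar, and the rotations make them blossoms of the lifted matching. We check (1) for each kind of edge $uv$.

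* *Both ends are outside $K$.* Nothing has changed since the first stage.
* *Both ends are in one node $x$.* The sum $y(u)+y(v)$ grows by $2\varepsilon_x$. By (4), so does the total weight of the blossoms containing both ends. The left side of (1) is unchanged.
* *It is a kernel edge.* The two sides of (1) differ by the same amount as in the kernel.
* *It joins two nodes but was discarded.* Then $\lambda(uv)>2b$. By (8), $y'(u)+y'(v)\le2b-\pi(u)-\pi(v)<c(uv)$.
* *It has $u\in K$ and $v\notin K$.* By (8) and Lemma 2(c), $y'(u)+y'(v)\le b-\pi(u)+\tilde y(v)\le c(uv)$.

All matched edges and cycle edges are of the first three kinds, and they satisfy (1) with equality. So the lift is a state.

For a vertex in a nontrivial node, $y$ drops by at most $\Delta$ and $\hat y$ is unchanged. For a trivial node, both values are as in the kernel. This bounds the drift. ∎

**Proof of (I1)–(I3):** By induction, the invariants hold during the first recursive call. By (I1), it returns a valid input for the second call, so they hold during that call too. Each call has drift at most $h(b-a)/2$, for a total of at most $\Delta$. By (I3) and Lemma 1, the distances at the start of the second call are at least $\pi^0$. Hence (I2) for the two calls gives $y''\le\max\{y^0,b-\pi^0\}$ throughout the second stage, and Lemma 8 applies at every moment.

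A free vertex in $K$ is the base of a free node and has the weight of that node, which is at least the time. A free vertex outside $K$ has weight at least $b$. This proves (I1).

The drift is at most $(b-a)+\Delta=(h+1)(b-a)$. The upper bound on $y'$ follows from (8) inside $K$ and from Lemma 2(a) outside $K$. This proves (I2).

Finally, a change of the kernel matching at time $t$ matches two free nodes and adds $2t$ to the cost. Its lift matches two free vertices and also adds $2t$. By (I1) just before the change, and by (2), no candidate for a step costs less. This proves (I3). ∎

## 5 Ground states in grids

Fix $d\ge2$, and consider the grid $\{1,\dots,L\}^d$ with $n=L^d$ vertices. Its edges have independent weights $\omega(e)\in[-1,1]$ with densities at most $\phi$, where $\phi\ge1$. For $d=2$, we also allow the edges of the outer cycle to have the fixed weight $0$. Put $\theta=1/2$ if every $\omega(e)$ has the same distribution as $-\omega(e)$, and $\theta=1$ otherwise.

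We use the standard reduction to matching by cliques; see [23]. Replace each grid vertex by a *city*, a clique on $2d$ vertices with edges of cost $0$. Attach the grid edges, at cost $\omega$, to distinct vertices of each city. For a box $R$ of the grid, let $H_R$ be the graph induced by its cities. Cities have even size, so the grid edges of a perfect matching of $H_R$ form an even subgraph of $R$. Conversely, every even subgraph extends to a perfect matching of the same cost.

**The recursion:** A *slab* of a box is the set of its vertices with one coordinate fixed. To solve a nonempty box $R$, we remove a middle slab $\Sigma$, cycling through the coordinates as the recursion deepens. We recursively solve the two remaining boxes $R_1,R_2$, which may be empty. We then run the algorithm of Section 3 on $H_R$, with $\nu=2dn$ and with the vertices of the cities of $\Sigma$ as terminals.

To apply Theorem 6, we must bound $k(\tau)$. Let $E_R(D)$ be the least weight of a $D$-join inside $R$. For a sufficiently large constant $C=C(d)$ and an integer $\ell\ge1$, put
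$$\Psi(q)=C\,q\,\bigl(\ell\,q^{-1/(d-1)}\bigr)^{\theta}\sqrt{\log n}.$$
This function is non-decreasing in $q$.

**Lemma 9.** *Let $R$ be a box with sides at most $\ell$. With probability at least $1-1/n$, every nonempty set $D$ of even size that lies in a slab of $R$ satisfies $|E_R(D)-E_R(\emptyset)|\le\Psi(|D|)$.*

*Proof.* Let $q=|D|\le\ell^{d-1}$ and $s=\lceil\ell q^{-1/(d-1)}\rceil$. Starting at a corner of the slab, mark a sublattice of spacing $s$. It has $O(q)$ points, which can be connected with $O(qs)$ edges. Every point of $D$ is within distance $ds$ of a marked point. So $D$ lies in a connected subgraph with $O(qs)$ edges. This subgraph contains a $D$-join $\gamma$, which we choose without reference to the weights. It has
$$|\gamma|=O\bigl(q\cdot\ell q^{-1/(d-1)}\bigr).$$
The map $A\mapsto A\oplus\gamma$ is a bijection between even subgraphs and $D$-joins. Hence $Z=E_R(D)-E_R(\emptyset)$ satisfies $|Z|\le|\gamma|$. This proves the lemma for $\theta=1$.

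Now let the weights be symmetric, and condition on those outside $\gamma$. Let $\omega'$ be obtained from $\omega$ by negating the weights on $\gamma$. Then $\omega(A\oplus\gamma)=\omega'(A)+\omega(\gamma)$ for every edge set $A$. Therefore
$$Z(\omega)=E_R(\emptyset;\omega')+\omega(\gamma)-E_R(\emptyset;\omega)=-Z(\omega').$$
So the conditional mean of $Z$ is zero. Changing one weight changes $Z$ by at most $4$. McDiarmid's inequality [19] gives
$$\Pr\bigl[|Z|>u\bigr]\le2\exp\bigl(-u^2/(8|\gamma|)\bigr).$$
For $u=\Psi(q)$ and large $C$, this is at most $2n^{-3q}$. There are at most $n^q$ sets of size $q$, and we sum over $q\ge2$. ∎

**Lemma 10.** *Let $R$ have sides at most $\ell$. Put $\alpha=\frac{\theta(d-1)}{\theta+d-1}$ and $\tau=4C\ell^\alpha\sqrt{\log n}$. Then the algorithm on $H_R$ has $\mathbb E[k(\tau)]=O(\ell^\alpha)$.*

*Proof.* Since $k(\tau)\le\nu$, we may assume that the conclusion of Lemma 9 holds for $R$, $R_1$ and $R_2$.

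The matching $M_0$ has cost $E_{R_1}(\emptyset)+E_{R_2}(\emptyset)$. The matching $M_j$ covers $2j$ terminals, so at most $2j$ of its grid edges have an end in $\Sigma$. Its grid edges inside $R_i$ form a $D_i$-join, where $D_i$ is the set of vertices of $R_i$ that $M_j$ joins to $\Sigma$. This set lies in a slab of $R_i$ and has size at most $2j$. Since the $\xi_f$ are non-negative,
$$c(M_0)-c(M_j)\le2j+2\Psi(2j).\tag{9}$$

The perfect matching $M_p$ has cost $E_R(\emptyset)+\sum_f\xi_f$. The matching $M_{p-j}$ leaves $2j$ terminals free. Its grid edges form a $D$-join in $R$, where $D\subseteq\Sigma$ consists of the vertices whose cities have an odd number of free terminals. It avoids $2j$ of the terms $\xi_f$. Hence
$$c(M_p)-c(M_{p-j})\le2j+\Psi(2j).\tag{10}$$

Suppose the first $j\ge1$ times are below $-\tau$, or the last $j\ge1$ times are above $\tau$. By (6), (9) and (10), $2j\tau<2j+2\Psi(2j)$. As $\tau\ge2$, this gives
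$$\tau<4C\bigl(\ell\,(2j)^{-1/(d-1)}\bigr)^\theta\sqrt{\log n}.$$
Substituting $\tau$, we get $2j<\ell^{(d-1)(1-\alpha/\theta)}=\ell^\alpha$. ∎

**Efficiency:** For a box with sides at most $\ell$, we have $m=O(\ell^d)$. Its pieces are single cities, except for those along a zero-weight outer cycle when $d=2$. The latter have total size $O(\ell)$. So $\Lambda=O(\ell^d)$ in all cases. By Theorem 6 and Lemma 10, the box takes $O(\phi\,\ell^{d+\alpha}\log^{7/2}n)$ expected time, apart from its recursive calls.

After each coordinate has been split $i$ times, all sides are at most $L/2^i$. The next $d$ levels of the recursion contain $O(2^{di})$ boxes. Since $\alpha>0$, the sum over $i$ is geometric, and the total is $O(\phi L^{d+\alpha}\log^{7/2}n)$. Finally, $\alpha=(d-1)/d$ for $\theta=1$, and $\alpha=(d-1)/(2d-1)$ for $\theta=1/2$.

**Theorem 11.** *A minimum-weight even subgraph of the $d$-dimensional grid can be computed in $O\bigl(\phi\,n^{1+(d-1)/d^2}\log^{7/2}n\bigr)$ expected time. If the weights are symmetric, the expected time is $O\bigl(\phi\,n^{1+\frac{d-1}{d(2d-1)}}\log^{7/2}n\bigr)$.*

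The same bounds hold for a minimum-weight $T$-join, when the even set $T$ is chosen independently of the weights. We fix any $T$-join $\gamma$, negate the weights on $\gamma$, and return the symmetric difference of $\gamma$ and an optimal even subgraph.

**Corollary 12.** *A ground state of the two-dimensional Edwards–Anderson model with $n$ spins can be computed in $O(n^{7/6}\log^4n)$ expected time. For independent couplings in $[-1,1]$ with densities at most $\phi$, a ground state can be computed in $O(\phi n^{5/4}\log^{7/2}n)$ expected time.*

*Proof.* Draw a grid with $\sqrt n+1$ vertices per side so that each bounded face contains one spin. Give weight $J_{uv}$ to the edge that separates the spins $u$ and $v$, and weight $0$ to the outer cycle. Taking the boundary of the faces with spin $-1$ is a bijection between spin assignments and even subgraphs $A$. The energy is $2\omega(A)-\sum_{uv}J_{uv}$. So the second claim is Theorem 11 with $d=2$.

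Gaussian couplings all have magnitude at most $\rho=\sqrt{10\ln n}$, except with probability $O(n^{-4})$. In the exceptional case we use an $O(n^2\log n)$ matching algorithm [13]. Otherwise we divide the couplings by $\rho$. Conditioned on this case, they are independent and symmetric, lie in $[-1,1]$, and have densities $O(\sqrt{\log n})$. The symmetric case of Theorem 11 gives the first claim. ∎
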